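# The operator product expansion in critical dynamics to order ε³ and to order 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator product expansion of the $O(N)$ model with relaxational dynamics (model A). At the fixed point each coefficient is a universal function of $t/x^z$. For the two-point and response functions, we calculate the coefficients of the identity, the energy operator and the symmetric traceless tensor through order $\epsilon^3$ in $d=4-\epsilon$, for every $N$. We also obtain them through order $1/N$ for $2<d<4$. The dynamic energy coefficient was previously known through order $\epsilon$ and at $N=\infty$, and the tensor coefficient only in the Gaussian theory.

## I. Introduction

The operator product expansion (OPE) [1] organizes the short-distance behavior of correlation functions. In static critical phenomena it explains the energy-like singularity of the structure factor at large momentum [2]. Its coefficients are universal numbers. Those of the quadratic operators in $\phi\times\phi$ are known through order $\epsilon^3$ for the $O(N)$ model [3,4], and through order $\epsilon^6$ in the Ising case [5].

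In critical dynamics these numbers become functions of $t/x^z$, about which much less is known. Pagani and Sobieray [6] computed the coefficient of the energy operator in model A to first order in $\epsilon$ and at leading order in $1/N$, and related the expansions of the two-point and response functions. Their mass expansion does not reach the tensor operator, whose expectation value vanishes. We know of no later calculation of these functions.

Some older results are closely related. At orders $\epsilon^2$ and $1/N$ the coefficient of the identity follows from the classical critical self-energy [7,8], and we claim no novelty for it at those orders. The two-loop Ising response function above $T_c$ [8] implicitly contains the $\epsilon^2$ term of the energy coefficient, although it was not extracted there. It does not contain the $\epsilon^3$ term.

Here we obtain the full time dependence of all three coefficients through $\epsilon^3$ and through $1/N$. We borrow the method of projectors [9] and the composition rules of equilibrium dynamic diagrams [10]. We also alternate between momentum and position space, as in the three-loop calculation of $z$ [11]. Two observations make the calculation feasible. First, the static exponents fix the overall size of the time dependence, which saves one loop. Second, every diagram needed is a superposition of Gaussians with rescaled diffusion constants, and the weights are elementary. All results are formal expansions at fixed scaling variable.

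Section II sets up the OPE and Section III gives the diagrammatic rules. Section IV contains the $\epsilon$-expansion in momentum and frequency space, and Section V converts it to universal functions of space and time. Section VI treats large $N$, and Section VII concludes. Group factors and integrals are derived in the Appendices. The main formulas are boxed.

## II. Model A and its operator product expansion

### A. Conventions

We consider the equilibrium dynamics

$$
\partial_t\phi^a=-\frac{\delta H}{\delta\phi^a}+\zeta^a,\qquad H=\int_x\Big[\tfrac12(\partial\phi)^2+\tfrac{h_0}{8}(\phi^2)^2\Big], \tag{1}
$$

with Gaussian white noise of strength 2. We use the response field $\bar\phi$ [12] and dimensional regularization at zero mass. With the renormalization scale set to one, $h_0=(4\pi)^{d/2}e^{\gamma\epsilon/2}\,u\,[1+(N+8)u/\epsilon+\dots]$. At the fixed point [4],

$$
\epsilon=(N+8)u-3(3N+14)u^2+O(u^3),\qquad \eta=\tfrac{N+2}{2}u^2\big(1-\tfrac\epsilon4\big)+O(\epsilon^4). \tag{2}
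$$

Let $S$ be the energy operator $[\phi^2]$ and $T^{ab}$ the traceless part of $[\phi^a\phi^b]$. The leading terms of the OPE are

$$
\phi^a(t,x)\phi^b(0,0)=\delta^{ab}(C_1+C_S\,S)+C_T\,T^{ab}+\dots \tag{3}
$$

We write $R_O$ for the corresponding coefficients in $\phi\times\bar\phi$, and take $t>0$ throughout. Scale invariance gives

$$
C_O=c_O\,x^{\delta_O}\mathcal F_O(U),\qquad U=\frac{x^2}{4t^{2/z}},\qquad \delta_O=\Delta_O-2\Delta_\phi,\qquad \mathcal F_O(\infty)=1. \tag{4}
$$

The numbers $c_O$ and $\delta_O$ are static data, which we take as known [3–5]. In particular,

$$
\delta_S=(N+2)(u-3u^2)+O(u^3),\qquad \delta_T=2u-(N+6)u^2+O(u^3). \tag{5}
$$

Our aim is $\mathcal F_O$. With $s=-i\omega$ we also define

$$
\Phi_O(w)=\frac{R_O(p,s)}{R_O(p,0)},\qquad w=\frac{s}{p^z}. \tag{6}
$$

We fix the unit of time by $\Phi_1=1-w+O(w^2)$, which makes $\Phi_O$ and $\mathcal F_O$ universal. At the order considered in [6], their variable $y$ equals $1/U$.

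### B. Coefficients from a constant background

Following [9], insert (3) into a correlation function with extra amputated $\phi$ legs of zero momentum and frequency. Loop corrections to the operator matrix elements are then scaleless and vanish. Operators containing derivatives or $\bar\phi$ do not contribute. The bare coefficients therefore follow by shifting $\phi\to\varphi+\phi$, with $\varphi$ constant, and expanding the two-point functions to second order in $\varphi$.

The shifted theory is again relaxational, so the fluctuation-dissipation theorem holds at each order in $\varphi$. Normalizing $\bar\phi$ accordingly, we have $R_O=-\partial_tC_O$ for $O=1,S,T$.

Let $\Sigma_1$ be the self-energy at $\varphi=0$, and $\Sigma_S,\Sigma_T$ its components quadratic in $\varphi$. Then $R_O=-R_1^2\Sigma_O$ for $O=S,T$, and

$$
\Phi_O=\Phi_1^2\,\Psi_O,\qquad \Psi_O(w)=\frac{\Sigma_O(p,s)}{\Sigma_O(p,0)} . \tag{7}
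$$

The multiplicative renormalization of the operators cancels in this ratio.

The function $R_O(p,0)$ is the Fourier transform of $c_Ox^{\delta_O}$. It is proportional to $1/\Gamma(-\delta_O/2)$, which is $O(\epsilon)$ for $S$ and $T$. Hence $\Psi_O$ through $\epsilon^2$, a two-loop quantity, determines $\mathcal F_O$ through $\epsilon^3$.

## III. Diagrams and the fluctuation-dissipation theorem

### A. Series and parallel composition

Take a static graph with two terminals. In the dynamic theory every vertex has exactly one $\bar\phi$ leg. Let $\mathsf c$ be the sum over placements of these legs with no $\bar\phi$ at the terminals, and $\mathsf r$ the sum with one $\bar\phi$ at the earlier terminal. Placements with $\bar\phi$ at both terminals contain a closed response loop and vanish. A self-energy is the $\mathsf r$ component of its graph.

For a single line $G$ we have $\mathsf r=1/(p^2+s)$ and $\mathsf r=-\partial_t\mathsf c$. The latter relation is equivalent to $\mathsf c(\omega)=2\,\mathrm{Im}\,\mathsf r(\omega)/\omega$. Joining two graphs in parallel ($\parallel$) or in series ($*$) gives

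$$
\begin{aligned}
\parallel:&\quad \mathsf c=\mathsf c_1\mathsf c_2,&&\mathsf r=\mathsf r_1\mathsf c_2+\mathsf c_1\mathsf r_2&&\text{in }(t,x),\\
*:&\quad \mathsf r=\mathsf r_1\mathsf r_2,&&\mathsf c=\mathsf r_1\mathsf c_2+\mathsf c_1\mathsf r_2^*&&\text{in }(\omega,p).
\end{aligned}\tag{8}
$$

Both operations preserve $\mathsf r=-\partial_t\mathsf c$ [10]. All graphs needed below are built with them, so they obey

$$
\hat{\mathsf r}\equiv \mathsf r(p,s)-\mathsf r(p,0)=-s\int_0^\infty dt\,e^{-st}\,\mathsf c(t,p). \tag{9}
$$

### B. Superpositions of Gaussians

Inside diagrams, $w=s/p^2$ and $X=x^2/4t$. Suppose that

$$
\mathsf r(p,s)=p^{2\beta}\int d\lambda\,\psi(\lambda)(1+\lambda w)^\beta . \tag{10}
$$

Now $(p^2+\lambda s)^\beta$ is the Laplace transform of $\lambda^\beta t^{-\beta-1}e^{-p^2t/\lambda}/\Gamma(-\beta)$. Transforming to $x$ and integrating from $t$ to $\infty$ gives

$$
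\mathsf c(t,x)=\frac{t^{-\beta-d/2}}{(4\pi)^{d/2}\Gamma(-\beta)}\int_0^\infty d\mu\,\mu^{\beta+d/2-1}\,\bar\psi(\mu)\,e^{-\mu X},\qquad \bar\psi(\mu)=\int_\mu^\infty\psi . \tag{11}
$$

Parallel composition is thus a convolution of weights. The graphs $G$ and $G*G$ have $\psi=\delta(\lambda-1)$, with $\beta=-1$ and $\beta=-2$.

We also need the bubble $B=G\parallel G$, for which we keep a mass. One Feynman parameter gives

$$
B=\int_q\frac{2}{(q^2+m^2)\,[s+q^2+(p-q)^2+2m^2]}
=\frac{2\Gamma(\epsilon/2)}{(4\pi)^{d/2}}\int_0^{1/2}\!dv\,\big[v\big(s+(1-v)p^2\big)+m^2\big]^{-\epsilon/2}. \tag{12}
$$

## IV. Corrections to the OPE in $4-\epsilon$ dimensions

### A. The energy and tensor operators

Through two loops, the graphs that are not scaleless sum to

$$
\Sigma_O\propto n_0h_0\Big\{1-\frac{n_1}{2}h_0B+h_0^2\Big[\frac{n_2}{4}B*B+\frac{n_3}{2}I_3+\frac{n_4}{2}I_4\Big]\Big\}, \tag{13}
$$

where $I_3=G\parallel(G*B)$ and $I_4=B\parallel(G*G)$. Appendix A gives the group factors:

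| | $n_0$ | $n_1$ | $n_2$ | $n_3$ | $n_4$ |
|---|---|---|---|---|---|
| $S$ | $N+2$ | $6$ | $2(N+8)$ | $4(N+8)$ | $3(N+2)$ |
| $T$ | $2$ | $N+6$ | $N^2+6N+16$ | $8(N+4)$ | $N+6$ |

In both channels

$$
n_0+n_1=N+8,\qquad n_2+n_3=(N+8)n_1,\qquad 2n_4=n_0n_1 . \tag{14}
$$

We absorb a factor $(4\pi)^{d/2}e^{\gamma\epsilon/2}$ into each loop and set $p=1$. Then $B(1,0)=2/\epsilon+2+O(\epsilon)$.

The subgraph $B$ has the ultraviolet pole $2/\epsilon$. By (11), $G*G$ has the infrared pole $-2/\epsilon$, constant in $(t,x)$. Subtracting these poles defines $I_3=\frac2\epsilon B+I_3^R$ and $I_4=-\frac2\epsilon B+I_4^R$. The remaining poles do not depend on $s$.

In the ratio (7), the term $u^2\hat B/\epsilon$ has coefficient $n_2+n_3-n_4-\frac12n_1(N+8+n_1)$. This vanishes by (14), and we are left with

$$
\Psi_O=1-\frac{n_1}{2}u\hat B+u^2\Big[\Big(n_2-\frac{n_1^2}{2}\Big)\hat B+\frac{n_2}{4}\hat B^2+\frac{n_3}{2}\hat I_3^R+\frac{n_4}{2}\hat I_4^R\Big]. \tag{15}
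$$

The renormalization of the time unit starts at order $u^2$, so it affects (15) only at order $u^3$.

Let $\chi$ be the indicator function of the interval $(1,2)$. We define

$$
[f]=\int_1^3\frac{d\lambda}{\lambda^2}f(\lambda)\ln(1+\lambda w),\qquad Q=\int_1^2\frac{2\,d\lambda}{\lambda^2}\ln^2(1+\lambda w),\qquad j=\chi\ln\frac{\lambda^2}{\lambda-1},
$$

$$
L=[2\chi]=2w\ln2+2(1+w)\ln(1+w)-(1+2w)\ln(1+2w). \tag{16}
$$

Appendix B shows that, to the required order,

$$
\begin{aligned}
\hat B&=-L+\epsilon\big(\tfrac14Q-[j]\big),& L^2&=Q+2[f_2]-2[j]+2L,\\
\hat I_3^R&=\tfrac12Q+[f_3]-[j]-2L,& \hat I_4^R&=-\tfrac12Q+[f_4]+L,
\end{aligned}\tag{17}
$$

with the following weights:

| | $1<\lambda<2$ | $2<\lambda<3$ |
|---|---|---|
| $f_2$ | $\big(6-\frac8\lambda\big)\ln\frac{\lambda-1}{2-\lambda}-\ln(\lambda-1)+\big(4-\frac8\lambda\big)\ln2-2$ | $0$ |
| $f_3$ | $\lambda-1-\ln[4(\lambda-1)]$ | $3-\lambda+2\ln\frac{2(\lambda-2)}{\lambda-1}$ |
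| $f_4$ | $2\ln\frac{\lambda}{\lambda-1}-\lambda-1$ | $\lambda-3+2\ln(\lambda-2)$ |

Each weight satisfies $\int_1^3f_k\,d\lambda/\lambda^2=0$.

We insert (17) into (15) and use $\epsilon u=(N+8)u^2+O(u^3)$. The terms $[j]$ cancel by (14), leaving

$$
\Psi_O=1+\theta L+\frac{\theta^2}{2}Q+\frac{u^2}{2}\sum_{k=2}^4n_k[f_k],\qquad
\theta=\frac{n_1}{2}u+\Big(\frac{n_1^2-n_2+n_4}{2}-n_3\Big)u^2 . \tag{18}
$$

Up to $O(\epsilon^3)$, this is

$$
\boxed{\;\Psi_O(w)=\int_1^3d\lambda\,\psi_O(\lambda)(1+\lambda w)^{\theta},\qquad
\psi_O=\frac1{\lambda^2}\Big[2\chi+\frac{\epsilon\,(n_2f_2+n_3f_3+n_4f_4)}{(N+8)\,n_1}\Big].\;} \tag{19}
$$

The exponent provides a check. For $\Sigma_O$ to have a finite limit as $p\to0$, scaling requires $\theta=(\epsilon-\delta_O-2\eta)/z$. Equations (2) and (5) then predict the $u^2$ coefficients $-(7N+38)/2$ for $S$ and $-(9N+38)/2$ for $T$. Both agree with (18).

### B. The identity operator

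Through three loops,

$$
\Sigma_1=-\frac{N+2}{2}\,G\parallel\Big[h_0^2B-\frac{N+8}{2}h_0^3\,B*B\Big].
$$

Terms in the bracket that are independent of $p$ and $s$ give scaleless tadpoles. Up to such terms, coupling renormalization turns the bracket into $u^2[B-\frac12(N+8)u(B-2/\epsilon)^2]$. At the fixed point this equals $-4u^2/(\epsilon^2B)$, up to a constant and $O(\epsilon^4)$. Hence

$$
\Sigma_1=2\kappa\;G\parallel B^{-1},\qquad \kappa=(N+2)u^2/\epsilon^2 . \tag{20}
$$

We write the inverse bubble in the form (10):

$$
\mathcal D(w)\equiv\frac{B(p,0)}{B(p,s)}=\int_1^2d\lambda\,\psi_{\mathcal D}(\lambda)(1+\lambda w)^{\epsilon/2},\qquad
\psi_{\mathcal D}=\frac{2+\epsilon f_2}{\lambda^2}+O(\epsilon^2). \tag{21}
$$

The expansion of $\psi_{\mathcal D}$ follows from the first line of (17).

Multiplying the two functions (11) and transforming to momentum space, the $\mathsf c$ component of (20) is $-\kappa\eta_1t^{-1}\int_0^3d\lambda\,k(\lambda)e^{-p^2t/\lambda}$. Here

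$$
k(\lambda)=\frac{d(d-2)}{8\,\lambda^{d/2}}\int_0^{\min(1,\lambda)}\!d\nu\,\nu^{-\epsilon/2}(\lambda-\nu)\,\bar\psi_{\mathcal D}(\lambda-\nu),
\qquad
\eta_1=\frac{-4\Gamma(d-2)}{\Gamma(2-\frac d2)\Gamma(\frac d2-2)\Gamma(\frac d2-1)\Gamma(\frac d2+1)} . \tag{22}
$$

Since $\eta_1=\frac12\epsilon^2(1-\epsilon/4)+O(\epsilon^4)$, equation (2) gives $\kappa\eta_1=\eta$.

The divergence of (9) at $t=0$ is linear in $s$, and our choice of time unit fixes that term. We obtain, up to $O(\epsilon^4)$,

$$
\boxed{\;\Phi_1(w)^{-1}=1+w-\eta\,w\int_0^3d\lambda\,k(\lambda)\ln(1+\lambda w).\;} \tag{23}
$$

Note that $k=\frac12$ on $(0,1)$. Finiteness of $R_1$ as $p\to0$ then gives $z=2+c_z\eta$, where

$$
c_z=2\int_1^3k\,d\lambda=\frac d\epsilon\,[\mathcal D(1)-1]-1 . \tag{24}
$$

The last step uses $\int_0^1\nu^{-\epsilon/2}(\mu+\nu)^{-d/2}d\nu=(1+\mu)^{\epsilon/2-1}/[\mu(1-\epsilon/2)]$. Expanding (24) gives $c_z=(6\ln\frac43-1)(1-0.1885\,\epsilon)$, the known three-loop value [11].

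## V. Universal quantities from the OPE

### A. Scaling functions in space and time

Set $\delta=\delta_O$ and $\alpha=(d+\delta)/2$. Let $n=1$ for the identity and $n=2$ for $S$ and $T$. Then $\alpha=n-\theta-n\eta/2$ to the required order, with $\theta=0$ for the identity.

Consider first $z=2$ and the profile $\mathcal F=1-\Gamma(-\delta/2,\nu U)/\Gamma(-\delta/2)$. The time derivative of $x^\delta\mathcal F$ is a Gaussian in $x$, and its transform gives $\Phi=(1+\nu w)^{-\alpha}$. Differentiating in $\nu$, we find the correspondence

$$
P(\nu)\equiv\frac{(\nu U)^{-\delta/2}e^{-\nu U}}{\nu\,\Gamma(-\delta/2)}\quad\longleftrightarrow\quad-\frac{\alpha w}{(1+\nu w)^{\alpha+1}} . \tag{25}
$$

For $z\neq2$, the variable $U$ contains $\tau=t^{2/z}$. The Laplace transform of the profile with $\nu=1$ then has $e^{-w\tau^{z/2}}$ in place of $e^{-w\tau}$. To first order in $z-2$, this adds to $\Phi$ the term

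$$
\frac{n\,c_z\eta}{2}\,\frac{w\,[\ln(1+w)-a_n]}{(1+w)^{n+1}},\qquad a_1=1-\gamma,\quad a_2=\tfrac32-\gamma . \tag{26}
$$

It remains to express (7) in these terms. To first order in $\eta$, equations (23) and (24) give

$$
\Phi_1^n=(1+w)^{-n+n\eta/2}+\frac{n\eta\,w}{(1+w)^{n+1}}\Big[\frac{c_z\ln(1+w)-1}{2}+\int_1^3d\lambda\,k\ln\frac{1+\lambda w}{1+w}\Big].
$$

Its term $c_z\ln(1+w)$ is exactly the one supplied by (26). Now put $\nu=1+\xi(\lambda-1)$. Feynman's formula, integrated by parts in the first line and differentiated in the exponent in the second, gives

$$
\begin{aligned}
\frac{(1+\lambda w)^\theta}{(1+w)^2}&=(1+w)^{\theta-2}+(\lambda-1)\int_0^1d\xi\,W(\xi)\,\frac{(2-\theta)w}{(1+\nu w)^{3-\theta}},\\
\frac{\ln\frac{1+\lambda w}{1+w}}{(1+w)^{n+1}}&=\int_0^1\frac{d\xi}{\xi}(1-\xi)^n\Big[\frac1{(1+w)^{n+1}}-\frac1{(1+\nu w)^{n+1}}\Big],
\end{aligned}\tag{27}
$$

where $W(\xi)=(1-\theta)\xi^{-\theta}+\theta\xi^{1-\theta}-1$ and $\theta<1$. Applying (25) term by term, we reach our main result:

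$$
\boxed{\begin{aligned}
\mathcal F_O(U)={}&1-\frac{\Gamma(-\delta/2,U)}{\Gamma(-\delta/2)}-\int_1^3d\lambda\,(\lambda-1)\psi_O(\lambda)\int_0^1d\xi\,W(\xi)P(\nu)\\
&-\eta\Big\{\frac{c_za_n-1}{2}P(1)+\int_1^3d\lambda\,k(\lambda)\int_0^1\frac{d\xi}{\xi}(1-\xi)^n\big[P(1)-P(\nu)\big]\Big\}+O(\epsilon^4).
\end{aligned}} \tag{28}
$$

The $\psi_O$ term is absent for the identity. For $S$ and $T$ we have $P=O(\epsilon)$, so $k$ is needed only at $\epsilon=0$. There it equals $(6\lambda-2\lambda^2-3)/2\lambda^2$ on $(1,2)$ and $(3-\lambda)^2/2\lambda^2$ on $(2,3)$. The response coefficients follow from $R_O=-\partial_tC_O$.

### B. Some consequences

At first order, (28) gives $\mathcal F_S=1+\frac{N+2}{2(N+8)}\epsilon\,\Gamma(0,U)$, which is the result of [6]. Through second order, for $O=S,T$, it reduces to a single integral:

$$
\mathcal F_O=1-\frac{\Gamma(-\frac\delta2,U)}{\Gamma(-\frac\delta2)}+\frac{n_0n_1\epsilon^2}{4(N+8)^2}\int_1^2\frac{d\nu}{\nu}\Big[2\nu\ln\frac\nu2-(2\nu-1)\ln(\nu-1)+\nu-2\Big]e^{-\nu U}+O(\epsilon^3). \tag{29}
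$$

The limit $U\to0$ gives the OPE of two fields at the same point and different times:

$$
C_O(t,0)=c_O\,(4t^{2/z})^{\delta/2}\,\frac{1+\frac12\delta\theta\,(1-\pi^2/12)+O(\epsilon^3)}{\Gamma(1-\delta/2)} .
$$

The $\epsilon^3$ term follows from (28) in the same limit.

Another universal number is the integrated relaxation time of the $O$ term, in units of that of the critical correlator at the same momentum. It equals $-\Phi_O'(0)=2-\theta\bar\lambda_O$, where

$$
\bar\lambda_O=\int\lambda\,\psi_O\,d\lambda=2\ln2+\frac{\epsilon\,(n_2m_2+n_3m_3+n_4m_4)}{(N+8)n_1}+O(\epsilon^2). \tag{30}
$$

The moments $m_k=\int f_k\,d\lambda/\lambda$ are

$$
\begin{aligned}
m_2&=\tfrac{\pi^2}{12}+\ln^22-2\ln2\approx-0.0834,\\
m_3&=3\ln3-4\ln2-\tfrac{\pi^2}{12}-\ln^22+2\,\mathrm{Li}_2(\tfrac14)\approx-0.2444,\\
m_4&=2\ln2-3\ln3+2\ln^22+\mathrm{Li}_2(\tfrac14)\approx-0.6810 .
\end{aligned}
$$

For the Ising model, $\bar\lambda_S\approx1.386-0.304\,\epsilon$.

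## VI. Large $N$ limit

We now take any $2<d<4$ and keep the notation $\epsilon=4-d$.

### A. The identity and the tensor

Chains of bubbles sum to the line $2/(NB)$, so

$$
\Sigma=m^2+\frac2N\,G\parallel B^{-1}+O(1/N^2). \tag{31}
$$

Here $m^2$ is a constant background for the auxiliary field, which represents $S$ at large $N$. We expand the integrand of (12) in $m^2$ and write $B(1,0)/B=p^\epsilon\mathcal D+m^2p^{\epsilon-2}\mathcal E+\dots$. Then

$$
\mathcal D=\frac{b(0)}{b(w)},\qquad b(w)=\int_0^{1/2}dv\,[v(1+w-v)]^{-\epsilon/2},
$$

$$
\mathcal E=-\frac{\mathcal D}{(1+w)^2}\Big[2(d-3)+\frac{w\,\mathcal D}{b(0)}\Big(\frac{1+2w}{4}\Big)^{-\epsilon/2}\Big]. \tag{32}
$$

The form of $\mathcal E$ follows by integrating $\partial_v\{(1+w-2v)[v(1+w-v)]^{-\epsilon/2}\}$ over $v$, with the endpoint $v=0$ continued analytically. In three dimensions, $\mathcal D=\pi/[4\arctan((1+2w)^{-1/2})]$.

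The function $b$ has no zeros off the cut $w\le-\frac12$, because its imaginary part has a fixed sign in each half-plane. Hence $f=\mathcal D$ and $f=\mathcal E$ have the form (10), with $\beta=\epsilon/2$ and $\beta=\epsilon/2-1$ respectively. Abel inversion of their discontinuities gives the weights, as distributions:

$$
\bar\psi_f(\mu)=-\frac1{\pi\beta}\frac{d}{d\mu}\int_\mu^2d\nu\,\frac{\nu^\beta\,\mathrm{Im}f(-1/\nu+i0)}{(\nu-\mu)^\beta}. \tag{33}
$$

Since $w^{-\beta}f$ is analytic for $|w|>1$, a contour deformation shows that $\bar\psi_f=f(0)$ on $(0,1)$.

At $m=0$, equation (31) is (20) with $\kappa=1/N$. Equations (22)–(24) therefore hold through order $1/N$, and (24) is the known exponent [7].

In a background $\varphi$, the leading tensor part of the self-energy is the exchange of one chain, proportional to $\varphi^a\varphi^b/(NB)$. Thus

$$
\boxed{\;\Psi_T=\mathcal D(w)+O(1/N).\;} \tag{34}
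$$

Because $\delta_T=O(1/N)$, equation (28) with $\psi_T=\psi_{\mathcal D}$ and $\theta=\epsilon/2$ gives $\mathcal F_T$ through order $1/N$.

### B. The energy operator

At $N=\infty$ we have $\Psi_S=1$ and $\delta_S=4-d$, and (28) reduces to the result of [6].

The term of (31) linear in $m^2$ has two $1/N$ corrections: $-(G*G)\parallel\mathcal D$ and $G\parallel\mathcal E$, each multiplied by $2/[NB(1,0)]$. Equations (9) and (11) give

$$
\Psi_S=1+\int_0^3d\lambda\,\frac{\varsigma(\lambda)\,w}{1+\lambda w},
$$

$$
\varsigma=-\frac{d(d-2)\,\eta}{8\,\lambda^{d/2-1}}\int_0^{\min(1,\lambda)}\!d\nu\,\nu^{-\epsilon/2}\Big[\frac{\mu\,\bar\psi_{\mathcal D}(\mu)}{\nu}+\frac2\epsilon\bar\psi_{\mathcal E}(\mu)\Big]_{\mu=\lambda-\nu}. \tag{35}
$$

The power divergence at $\nu=0$ is continued analytically, as the projector prescribes. Equation (28), with $\theta\psi_S=-\varsigma'$ and $W$ taken to first order in $\theta$, then gives $\mathcal F_S$ through order $1/N$.

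The weights can be eliminated from (35). We use

$$
\frac{\lambda^{1-d/2}\,w}{1+\lambda w}=\Big(1-\frac\epsilon2\Big)\int_0^1d\xi\,\frac{(1-\xi)^{-\epsilon/2}}{(\lambda+\xi/w)^{d/2}},\qquad
\int d\mu\,\bar\psi_f(\mu)(1+\mu v)^{\beta-1}=\frac{f(v)-f(0)}{\beta v},
$$

together with the $v$-derivative of the second identity. With $v=1/(\nu+\xi/w)$, we find up to $O(1/N^2)$

$$
\boxed{\;\Psi_S=1+\frac{d(d-2)\,\eta}{4(4-d)}\int_0^1\!d\nu\int_0^1\!d\xi\,\big[\nu(1-\xi)v\big]^{-\epsilon/2}\Big\{\frac{v^2}{\nu}\,\partial_v\frac{\mathcal D(v)-1}{v}+v\big[\mathcal E(v)-\mathcal E(0)\big]\Big\}.\;} \tag{36}
$$

There are three checks on this result.

1. On $(0,1)$, $\varsigma$ is the constant $\theta=\frac{d(2d-5)}{2(4-d)}\eta$. This matches $\theta=(2-\Delta_S-\eta)/2$ with the known value $\Delta_S=2-\frac{2(d-1)(d-2)}{4-d}\eta$ [4].

2. As $\epsilon\to0$, the two terms in the double integral (36) give $L$ and $2L$. Hence $\Psi_S=1+3\epsilon L/N$, in agreement with (18).

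3. At the next order, $\mathcal E=-\frac2{1+w}\{1+\epsilon[L-1-\ln(1+w)+\frac12\ln(1+2w)]\}$. The slope of (35) at $w=0$ then gives $\bar\lambda_S=2\ln2+\epsilon(\frac13m_2+\frac23m_3+\frac12m_4)$. This is the large $N$ limit of (30), and it tests the finite parts of the two-loop graphs.

## VII. Summary and conclusions

We have calculated the leading dynamic OPE coefficients of the $O(N)$ model A through order $\epsilon^3$ and through order $1/N$. They are given by (19), (23), (34) and (36) in momentum and frequency space, and by (28) in space and time. For the energy operator this adds two orders in $\epsilon$ and one order in $1/N$ to the results of [6]. For the tensor operator it gives the first time-dependent terms.

The single incomplete gamma function found in [6] is the first term of (28). The corrections superpose such profiles with diffusion constants between $\frac13$ and $1$. The values $\frac12$ and $\frac13$ are the two- and three-particle thresholds.

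We have not attempted a resummation in three dimensions, and the expansion need not be uniform as $U\to\infty$. At order $\epsilon^4$ there are graphs that are not series-parallel, so new integrals will be needed.

## Appendix A: Group factors

Write a tensor in the channel $(12|34)$ as

$$
(A_1,A_2)=A_1\,\delta_{12}\delta_{34}+A_2\,(\delta_{13}\delta_{24}+\delta_{14}\delta_{23}).
$$

The vertex is $h_0(1,1)$. Contracting vertices gives the graphs of the four-point function:

| Graph | Tensor | Weight | Orientations |
|---|---|---|---|
| bubble | $(N+4,\,2)$ | $-\frac12h_0^2$ | 3 |
| chain of two bubbles | $(N^2+6N+12,\,4)$ | $\frac14h_0^3$ | 3 |
| triangle with one double line, legs 1 and 2 at the opposite vertex | $(3N+10,\,N+6)$ | $\frac12h_0^3$ | 6 |

Let legs 1 and 2 carry $(p,s)$, and let legs 3 and 4 be the background. Graphs in which legs 1 and 2 meet at one vertex are scaleless. Of the other triangles, the one with legs 3 and 4 at the opposite vertex is $I_4$, and the four crossed ones are $I_3$.

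Summing a tensor over the two crossed channels gives $(2A_2,\,A_1+A_2)$. The eigenvalue of $(A_1,A_2)$ is $NA_1+2A_2$ on $S$ and $2A_2$ on $T$. Dividing by the eigenvalue $n_0$ of the vertex gives the table in Section IV.

## Appendix B: Evaluation of the integrals

### 1. The bubble and its square

Setting $m=0$ and $v=1-1/\lambda$ in (12) gives

$$
B=e^{\gamma\epsilon/2}\,\Gamma(\epsilon/2)\int_1^2\frac{2\,d\lambda}{\lambda^2}\Big[\frac{\lambda^2}{(\lambda-1)(1+\lambda w)}\Big]^{\epsilon/2}.
$$

Expanding in $\epsilon$ gives $\hat B$ in (17).

The function $L^2-Q$ vanishes at $w=0$, is bounded at infinity, and has a cut only on $[-1,-\frac12]$. Write its imaginary part at $w=-1/\nu+i0$ as $\pi Z(\nu)$. From (16),

$$
Z=\frac4\nu\ln\frac2\nu-\frac{4(2-\nu)}{\nu^2}\ln2+\frac{4(2-\nu)(\nu-1)}{\nu^2}\ln\frac{\nu-1}{2-\nu}.
$$

Since $Z(1)=Z(2)=0$, the dispersion relation reads $L^2-Q=-\int_1^2Z'(\lambda)\ln(1+\lambda w)\,d\lambda$. Differentiation gives $-\lambda^2Z'=2(f_2-j+2)$, which proves the second formula in (17).

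### 2. The two-loop graphs

For $I_3^R$ and $I_4^R$ the integral (9) converges, so we may set $d=4$. We omit the powers of $16\pi^2$ absorbed in $u$. Define $\ell=\ln t+\gamma$ and $E(X)=(1-e^{-X})/X$. Equation (11) gives

$$
\mathsf c_G=\frac Et,\qquad \mathsf c_B=\frac1{t^2}\int_0^2d\lambda\,\Lambda(\lambda)e^{-\lambda X},\qquad
\mathsf c^R_{G*G}=-\ell-\int_0^1\frac{d\nu}{\nu}(1-e^{-\nu X}),
$$

where $\Lambda=\min(\lambda,2-\lambda)$ on $(0,2)$ and zero elsewhere.

The function $\mathsf c^R_{G*B}$ solves $(\partial_t-\nabla^2)\mathsf c=\mathsf c_B$ for $t>0$. At $t=0$ it is the Fourier transform of $(2-\ln p^2)/p^2$, namely $4x^{-2}[2+2\gamma+\ln(x^2/4)]$. Writing $\mathsf c^R_{G*B}=(\ell E+F/X)/t$, these conditions and regularity at $x=0$ become

$$
F''+F'=E-E^2,\qquad F(0)=0,\qquad F-\ln X\to2+\gamma\quad(X\to\infty).
$$

The unique solution is

$$
F=\int_0^1\frac{d\nu}{\nu}(1-e^{-\nu X})+2(1-e^{-X})+\int_1^2d\nu\,\frac{2-\nu}{\nu(\nu-1)}\,(e^{-X}-e^{-\nu X}).
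$$

Equivalently, $F/X=\int_0^2d\nu\,\varpi(\nu)e^{-\nu X}$, with $\varpi=2-\ln\nu$ on $(0,1)$ and $\varpi=\ln\frac{\nu^2}{4(\nu-1)}$ on $(1,2)$.

The products $\mathsf c_G\,\mathsf c^R_{G*B}$ and $\mathsf c_B\,\mathsf c^R_{G*G}$ both have the form $t^{-2}\int_0^3d\lambda\,(\rho+\sigma\ell\Lambda)e^{-\lambda X}$. Convolving the weights gives $\rho$:

| | $I_3^R$ ($\sigma=1$) | $I_4^R$ ($\sigma=-1$) |
|---|---|---|
| $(0,1)$ | $3\lambda-\lambda\ln\lambda$ | $\lambda\ln\lambda-\lambda$ |
| $(1,2)$ | $7-4\lambda+2\lambda\ln\lambda-2(\lambda-1)\ln2$ | $2\lambda-3-2(\lambda-1)\ln(\lambda-1)$ |
| $(2,3)$ | $\lambda-3+(\lambda-2)\ln(\lambda-2)-2(\lambda-1)\ln\frac{\lambda-1}2$ | $3-\lambda+(\lambda-2)\ln(\lambda-2)$ |

Both functions are continuous and vanish at $\lambda=3$.

The Fourier transform maps $t^{-2}e^{-\lambda X}$ to $\lambda^{-2}e^{-t/\lambda}$, and $\int_0^\infty dt\,\ell\,e^{-at}=-(\ln a)/a$. Equation (9) and an integration by parts therefore give

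$$
\hat I^R=-\int_0^3\frac{d\lambda}{\lambda}\frac{w}{1+\lambda w}\Big[\rho-\sigma\Lambda\ln\frac{1+\lambda w}{\lambda}\Big]
=\frac\sigma2Q+\int_0^3d\lambda\,\ln(1+\lambda w)\,\partial_\lambda\frac{\rho+\sigma\Lambda\ln\lambda}{\lambda}.
$$

The derivative vanishes on $(0,1)$. On $(1,3)$ it equals $(f_3-j-4\chi)/\lambda^2$ for $I_3^R$ and $(f_4+2\chi)/\lambda^2$ for $I_4^R$. This proves the second line of (17).
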